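\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Layer solutions for the fractional Laplacian on hyperbolic space: sharp criteria for existence and uniqueness, and De Giorgi's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $(-\Delta_{\HH^n})^\gamma w=f(w)$ for $n\ge2$, $\gamma\in(0,1]$ and an arbitrary smooth $f$ vanishing at $\pm1$. We find a necessary and sufficient condition on $f$ for the existence of a layer solution, and another one for its uniqueness. In contrast with the Euclidean case, the wells of the potential may have different depths. We then prove two symmetry theorems in every dimension, one assuming only pointwise limits and one assuming monotonicity but no limits. For $f(w)=\lambda(w-w^3)$, all bounded solutions that increase with the signed distance to a hyperplane are one-dimensional if and only if $\lambda>(\frac{n-1}2)^{2\gamma}$. This answers a question of Birindelli and Mazzeo. Finally, we obtain multilayer solutions for every $\gamma$, without requiring the layers to be far apart.
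\end{abstract}

\section{Introduction and statement of the results}

This paper is concerned with the equation
\begin{equation}\label{eq}
(-\Delta_{\HH^n})^\gamma w=f(w)\quad\text{in }\HH^n,
\end{equation}
where $n\ge2$, $\gamma\in(0,1]$, and $f=-F'$ is smooth with $f(\pm1)=0$. Solutions are understood to take values in $[-1,1]$. For bounded solutions this is automatic if $sf(s)<0$ for $|s|>1$. We write
$$L=(-\Delta_{\HH^n})^\gamma,\qquad \cE(\varphi)=\int_{\HH^n}|L^{1/2}\varphi|^2,\qquad \rho=\tfrac{n-1}2,\qquad\lambda_0=\rho^{2\gamma},$$
so that $\lambda_0$ is the bottom of the $L^2$ spectrum of $L$.

On the real line, Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CS} showed that an increasing solution joining $-1$ to $1$ exists exactly when $F>F(-1)=F(1)$ in $(-1,1)$. In $\HH^n$ the problem has been studied under this same hypothesis, together with $F''(\pm1)>0$. For $\gamma=1$, Birindelli and Mazzeo \cite{BM} constructed a one-dimensional solution and proved symmetry under locally uniform convergence at infinity. Pisante and Ponsiglione \cite{PP} treated general data at infinity for even potentials, and Mazzeo and S\'aez \cite{MS} glued widely separated layers. See also \cite{OJ} for reflection-symmetric layers in a Cartan--Hadamard setting. The work closest to ours is that of Gonz\'alez, S\'aez and Sire \cite{GSS}, who obtained existence, uniqueness up to a normalization, and symmetry for $\gamma\in(0,1)$. Our aim is to determine which of the hypotheses in these results are really needed.

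Fix a totally geodesic hyperplane $\Pi$. We use coordinates $(t,z)\in\RR\times\Pi$, where $t$ is the signed distance to $\Pi$ and $z$ is the nearest point projection. The metric is then $dt^2+\cosh^2t\,g_\Pi$. Let $S_\pm\subset\partial_\infty\HH^n$ be the open hemispheres bounded by $\partial_\infty\Pi$. Convergence \emph{on} a subset of $\partial_\infty\HH^n$ means convergence at each of its points, in the topology of the closed ball. The following definition is that of \cite{GSS}.

\begin{definition}
A layer solution is a solution of \eqref{eq} that converges to $\pm1$ on $S_\pm$ and satisfies $\partial_tw>0$. A function is one-dimensional if it depends only on $t$.
\end{definition}

Let $\cD=\{\varphi\in C_c^\infty(\HH^n):0\le\varphi\le2\}$. The energy needed to deform the constant $\pm1$ into $\pm1\mp\varphi$ is
$$E_\pm(\varphi)=\frac12\cE(\varphi)-\int_{\HH^n}G_\pm(\varphi),\qquad G_\pm(s)=F(\pm1)-F(\pm1\mp s).$$
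Our first theorem says that a layer exists exactly when both constants are strict minimizers in a quantitative sense.

\begin{teo}\label{thm-exist}
For every smooth $f$ with $f(\pm1)=0$, the following are equivalent:
\begin{enumerate}
\item[i.] There is a one-dimensional layer solution $U(t)$.
\item[ii.] Some solution converges to $1$ on a nonempty open subset of $\partial_\infty\HH^n$ and to $-1$ on another one.
\item[iii.] There is $c>0$ such that
\begin{equation}\label{C}
\min\{E_+(\varphi),E_-(\varphi)\}\ge c\int_{\HH^n}\varphi^3\quad\text{for all }\varphi\in\cD.\tag{C}
\end{equation}
\end{enumerate}
\end{teo}

By Lemma \ref{lem-poincare} below, \eqref{C} holds whenever $G_\pm(s)\le\lambda_0s^2/2$. This covers the potentials of \cite{GSS}, for which $G_\pm\le0$, and also every $f$ with $f'\le\lambda_0$. For two wells of arbitrary depths the criterion gives an exact threshold.

\begin{cor}\label{cor-threshold}
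Assume $F''(\pm1)\ge0$. Let $\lambda^*$ be the infimum of $\cE(\varphi)/\big(2\int G_\pm(\varphi)\big)$ over both signs and all $\varphi\in\cD$ for which the denominator is positive. For $\lambda>0$, the equation $Lw=\lambda f(w)$ has a layer solution if and only if $\lambda<\lambda^*$. One always has $\lambda^*>0$, and $\lambda^*=\infty$ if and only if $F\ge F(-1)=F(1)$ in $[-1,1]$.
\end{cor}

Thus the Euclidean condition is not necessary in $\HH^n$.\footnote{Equality of the depths is stated as a necessary condition for local minimizers in \cite[Proposition 4.1]{GSS} (arXiv version). The cutoff function in that proof cannot satisfy the gradient bound required of it, and we do not use that statement.}

We say that $1$ is \emph{repelling} if $f<0$ in some interval $(1-\delta,1)$, and that $-1$ is repelling if $f>0$ in some interval $(-1,-1+\delta)$. A local minimum of $F$, however degenerate, is never repelling.

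\begin{teo}\label{thm-unique}
Assume \eqref{C}. If neither $1$ nor $-1$ is repelling, then $U$ is the only solution that converges to $\pm1$ on $S_\pm$. If one of them is repelling, there is a continuum of one-dimensional layer solutions.
\end{teo}

No normalization appears here: in the first case the value $U(0)$ is determined by the equation. Nor do we need $f$ to be monotone near $\pm1$.

We turn to symmetry. In $\RR^n$ with $n\ge9$, monotonicity and pointwise limits together do not force a solution of the Allen--Cahn equation to be one-dimensional \cite{dPKW}. In $\HH^n$ we can treat each hypothesis separately, in all dimensions.

\begin{teo}\label{thm-sym}
Assume that $f<0$ in $(-1,\theta_-)$ and $f>0$ in $(\theta_+,1)$ for some $-1<\theta_-\le\theta_+<1$. Let $w$ be a solution of \eqref{eq}, and suppose that one of the following holds:
\begin{enumerate}
\item[a.] $w(t,z)\to\pm1$ as $t\to\pm\infty$, for each fixed $z\in\Pi$;
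\item[b.] $F\ge F(-1)=F(1)$ in $[-1,1]$, $\partial_tw\ge0$, $\inf w<\theta_-$ and $\sup w>\theta_+$.
\end{enumerate}
Then \eqref{C} holds and $w=U(t)$.
\end{teo}

At the end of the introduction of \cite{BM} it is asked whether monotonicity, with no assumption at infinity, implies that a solution is one-dimensional. This is the hyperbolic form of De Giorgi's problem. For monotonicity in $t$, the answer depends on the bottom of the spectrum.

\begin{teo}\label{thm-DG}
Assume that $F(-1)=F(1)$, $f<0$ in $(-1,\theta)$ and $f>0$ in $(\theta,1)$.
\begin{enumerate}
\item[i.] If $f'(\theta)>\lambda_0$, then $U$ is the only nonconstant solution with $\partial_tw\ge0$.
\item[ii.] If $f'(\theta)\le\lambda_0$ and $f$ is concave in $[\theta,1]$, then there is a solution with $\partial_tw>0$ that is not one-dimensional. It converges to $1$ on $S_+$ and to $\theta$ on $S_-$.
\end{enumerate}
\end{teo}

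For $f(w)=\lambda(w-w^3)$, all bounded solutions with $\partial_tw>0$ are therefore one-dimensional if and only if $\lambda>\lambda_0$. When $\lambda=1$ this means $n=2$. Those that change sign are one-dimensional for all $\lambda>0$ and all $n$, by Theorem \ref{thm-sym}. We do not decide whether Theorem \ref{thm-sym}.b extends to wells of different depths.

Multilayer solutions were obtained in \cite{GSS} for $\gamma$ near $1$ and widely separated hyperplanes. Once $U$ is available, the barriers of \cite{PP} remove both restrictions. For an open round cap $D\subset\partial_\infty\HH^n$, let $t_D$ be the signed distance to the hyperplane spanning $\partial D$, taken positive on the side of $D$.

\begin{teo}\label{thm-multi}
Assume \eqref{C}, and let $U$ be a one-dimensional layer. Given disjoint nonempty open sets $\Omega_\pm\subset\partial_\infty\HH^n$, there is a solution $w$ converging to $\pm1$ on $\Omega_\pm$. If $\Omega_+$ and $\Omega_-$ coincide near a point $\xi\in\partial D$ with a cap $D$ and its exterior, then $w-U(t_D)\to0$ at $\xi$.
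\end{teo}

This applies to any finite family of hyperplanes at positive distance from each other, with alternating signs on the complementary regions.

Our proofs adapt several known ideas. We use the sliding method \cite{BN} along hyperbolic translations, as in \cite{BM,GSS}, and a variant of the dissipation of the Hamiltonian found in those two papers. We also use reflections in integral form \cite{CLO,LLW}. For $\gamma=1$, related thresholds govern the parabolic problem \cite{MPT,GGQ}, and \eqref{C} is analogous to the variational description of Euclidean front speeds in \cite{LMN}.

Sections 2 and 3 turn \eqref{eq} into a monotone integral equation. The necessity of \eqref{C} is proved in Section 4. Section 5 contains its sufficiency and Theorem \ref{thm-unique}. The two parts of Theorem \ref{thm-sym} are proved in Sections 6 and 7, Theorem \ref{thm-DG} in Section 8, and Theorem \ref{thm-multi} in Section 9.

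\section{The fractional Laplacian on hyperbolic space}

\subsection{The model}

In the hyperboloid model, the point $(t,z)$ is $(z\cosh t,\sinh t)$. Let $\xi_+(z)\in S_+$ be the forward endpoint of the geodesic $t\mapsto(t,z)$. Then $(t,z)\to\xi_+(z_0)$ means $t\to+\infty$ and $z\to z_0$.

For $o\in\Pi$, let $\Phi_s=\Phi^o_s$ be the hyperbolic translation with $\Phi_s(t,o)=(t+s,o)$. It is a Lorentz boost. Hence, for $x=(t,z)$,
\begin{equation}\label{boost}
\begin{split}
\sinh t(\Phi_sx)&=\cosh s\,\sinh t+\sinh s\,\cosh d(x,o),\\
\cosh d(x,o)&=\cosh t\,\cosh d(z,o).
\end{split}
\end{equation}
It follows that for $s>0$,
\begin{equation}\label{cap}
t\circ\Phi_s\ge t+s,\qquad \Phi_sS_+=\{\xi_+(z):d(z,o)<r\},\quad\text{where }\tanh\tfrac r2=e^{-s}.
\end{equation}
Note also that $t_{\Phi_sS_+}=t\circ\Phi_{-s}$, and that $t_D\le t_{D'}$ if $D\subset D'$.

On one-dimensional functions, $\Delta=\partial_{tt}+(n-1)\tanh t\,\partial_t$. Thus
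$$\omega(t)=\int_t^\infty(\cosh s)^{1-n}\,ds$$
is a bounded harmonic function. It is comparable to $e^{-2\rho t}$ for $t\ge0$.

\subsection{The heat semigroup and the resolvent}

We recall some standard facts; see \cite{BGS,D,SSV}. The semigroup $P_\tau=e^{\tau\Delta}$ has a positive kernel $p_\tau(d(x,y))$ of mass one, and $p_\tau'(r)<0$ for $r>0$. For $\gamma<1$,
$$Lw(x)=\mathrm{P.V.}\int(w(x)-w(y))K(d(x,y))\,dy,\qquad K=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty\frac{p_\tau\,d\tau}{\tau^{1+\gamma}},$$
where $dy$ is the hyperbolic volume and $\int\min\{1,d^2\}K\,dy<\infty$. For all $\gamma\in(0,1]$, $\cE$ is a Dirichlet form on $H^\gamma(\HH^n)$. In particular its bilinear form satisfies $\cE(\varphi^+,\varphi^-)\le0$, and $\lambda_0$ is the infimum of $\cE(\varphi)/\|\varphi\|_2^2$ over $\cD\setminus\{0\}$.

For $k>0$, the function $k/(k+x^\gamma)$ is completely monotone, equals $1$ at $0$ and vanishes at infinity. So it is the Laplace transform of a probability measure $\mu$ on $(0,\infty)$, and
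$$J:=k(L+k)^{-1}=\int_0^\infty P_\tau\,d\mu(\tau).$$
The kernel $J(x,y)$ is positive, has mass one, and is a decreasing function of $d(x,y)$. Since $C_c^\infty$ is a core for $L$ in $L^1$, bounded functions $w,h$ satisfy $Lw=h$ in the sense of distributions if and only if $w=J(w+h/k)$.

\subsection{An inequality at the bottom of the spectrum}

The following variant of the Poincar\'e--Sobolev inequality (compare \cite{MaS}) is needed for the borderline case $f'(\pm1)=\lambda_0$.

\begin{lemma}\label{lem-poincare}
For each $p>2$ there is $c>0$ such that $\cE(\varphi)-\lambda_0\int\varphi^2\ge c\int\varphi^p$ for all $\varphi\in\cD$.
\end{lemma}

\begin{proof}
We use the half-space model, with $x=(x',x_n)$ and $e=(0,1)$. Put
$$\pi_y\varphi(x)=y_n^{-\rho}\varphi(x'+x_ny',x_ny_n).$$
A change of variables gives $\|\pi_y\varphi\|_q=y_n^{-\rho(1-2/q)}\|\varphi\|_q$. The map $y\mapsto(x'+x_ny',x_ny_n)$ is an isometry sending $e$ to $x$. Therefore $P_1\varphi=\int\pi_y\varphi\,d\nu(y)$, where $d\nu=p_1(d(e,y))y_n^\rho\,dy$. This measure has mass $e^{-\rho^2}$, because $\Delta y_n^\rho=-\rho^2y_n^\rho$.

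For $x\ge\rho^2$ we have $x^\gamma-\lambda_0\ge c(e^{-\rho^2}-e^{-x})$. By the spectral theorem,
$$\cE(\varphi)-\lambda_0\|\varphi\|_2^2\ge c\int\varphi\,(e^{-\rho^2}-P_1)\varphi=\frac c2\int\|\varphi-\pi_y\varphi\|_2^2\,d\nu(y).$$
If $y_n\ge2$, then $|\varphi-\pi_y\varphi|\le2$, so
$$2^{p-2}\|\varphi-\pi_y\varphi\|_2^2\ge\|\varphi-\pi_y\varphi\|_p^p\ge\big(1-2^{-\rho(1-2/p)}\big)^p\|\varphi\|_p^p.$$
Since $\nu\{y_n\ge2\}>0$, the lemma follows.
\end{proof}

\section{Preliminary results}

Fix $k>\max_{[-1,1]}|f'|$ and define
$$g(s)=s+f(s)/k,\qquad Tw=Jg(w).$$
Then $g$ maps $[-1,1]$ onto itself with $g'>0$, and \eqref{eq} is equivalent to $w=Tw$. A measurable function $u$ with values in $[-1,1]$ is a \emph{subsolution} if $u\le Tu$, and a \emph{supersolution} if $u\ge Tu$.

Replacing $w(t,z)$ by $-w(-t,z)$ and $f(s)$ by $-f(-s)$ exchanges the roles of $1$ and $-1$. We will often treat only one of them.

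\subsection{Regularity}

In the uniform H\"older spaces, $\|P_\tau h\|_{C^\beta}\le C(1+\tau^{-(\beta-\alpha)/2})\|h\|_{C^\alpha}$ for $0\le\alpha<\beta$, where $C^0$ may be replaced by $L^\infty$. Moreover,
$$\int\tau^{-q}\,d\mu=\frac1{\Gamma(q)}\int_0^\infty\frac{k\,x^{q-1}}{k+x^\gamma}\,dx<\infty\quad\text{for }0<q<\gamma.$$
So $J$ gains any number of derivatives smaller than $2\gamma$. In particular $Tu$ is always continuous. By iteration, solutions are smooth, with bounds on their derivatives that depend only on $n$, $\gamma$ and $f$. The set of solutions is thus compact for locally uniform convergence.

\subsection{Maximum principles}

The map $T$ preserves order, commutes with isometries, and is continuous under pointwise convergence.

\begin{lemma}\label{lem-max}
\begin{enumerate}
\item[i.] If $u\le v$ and they differ on a set of positive measure, then $Tu<Tv$ everywhere.
\item[ii.] If a subsolution $\underline w$ lies below a supersolution $\overline w$, then $T^j\underline w$ increases to a solution lying between them.
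\item[iii.] Let $w$ be a solution, and let $\ell$ be either $\inf w$ or $\liminf_{x\to\xi}w(x)$ with $\xi\in\partial_\infty\HH^n$. Then $f(\ell)\le0$. The opposite inequality holds for $\sup$ and $\limsup$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from the positivity of the kernel and monotone convergence. For the third, any neighborhood of $\xi$ contains $B_R(x)$ when $R$ is fixed and $x$ is close to $\xi$. Since $J$ has mass one, $w=Jg(w)$ gives $\ell\ge g(\ell)$ in both cases.
\end{proof}

With a larger $k$, part iii applies to any bounded solution. This proves the remark following \eqref{eq}.

The next lemma replaces invariance under translations in $t$. Note that $J$ preserves one-dimensional functions.

\begin{lemma}\label{lem-shift}
Let $u(t)$ be bounded, nondecreasing and nonconstant. Then
$$J[u(\cdot+b)](t)<Ju(t+b)\quad\text{for all }t\in\RR,\ b>0.$$
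In particular, $Ju$ is increasing.
\end{lemma}

\begin{proof}
By \eqref{cap}, $u(t\circ\Phi_b)\ge u(t+b)$ in $\HH^n$. The inequality is strict on a set of positive measure, since $t\circ\Phi_b\to+\infty$ as $z\to\infty$ with $t$ bounded. Apply $J$ and evaluate at $(t,o)$.
\end{proof}

\begin{lemma}\label{lem-env}
If $w$ is a solution, the functions
$$w_\flat(s)=\inf_{\{t\ge s\}}w,\qquad w^\sharp(s)=\sup_{\{t\le s\}}w$$
are nondecreasing and Lipschitz. Moreover, $w_\flat(t)$ is a supersolution and $w^\sharp(t)$ is a subsolution.
\end{lemma}

\begin{proof}
The first assertion is clear, as $w$ is Lipschitz. Let $t(y)=s$ and $x=(s+b,z)$ with $b\ge0$. Take an isometry that preserves $t$ and sends $y$ to $(s,z)$, and follow it by $\Phi^z_b$. The resulting isometry $\psi$ satisfies $\psi(y)=x$ and $t\circ\psi\ge t$. Hence $w\circ\psi\ge w_\flat(t)$, and
$$w(x)=T(w\circ\psi)(y)\ge Tw_\flat(s).$$
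Now take the infimum over $x$. The proof for $w^\sharp$ is symmetric.
\end{proof}

\section{A necessary condition}

In Theorem \ref{thm-exist}, i clearly implies ii. Here we show that ii implies iii. We start with a non-strict inequality.

\begin{lemma}\label{lem-nec}
Let $u$ be a continuous subsolution with $\sup u=1$ that converges to $-1$ at some point of $\partial_\infty\HH^n$. Then $E_+\ge0$ on $\cD$.
\end{lemma}

\begin{proof}
Suppose that $E_+$ is negative at some element of $\cD$, supported in a closed ball $B$. By Rellich's theorem, $E_+$ has a minimizer $\varphi\not\equiv0$ in the class
$$\{\varphi\in H^\gamma:\ 0\le\varphi\le2,\ \varphi=0\text{ outside }B\}.$$
Put $v=1-\varphi$. By Lemma \ref{lem-max}.i, $-1<Tv<1$ everywhere.

\emph{Claim: $Tv\le v$ a.e.} The positive function $\hat\varphi=1-Tv$ belongs to $H^\gamma$ and solves $(L+k)\hat\varphi=k\varphi+G_+'(\varphi)$. Let $\zeta=(\varphi-\hat\varphi)^+$. As $0\le\zeta\le\varphi$, the function $\varphi-\e\zeta$ is admissible for $0\le\e\le1$. Hence
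$$0\ge\cE(\varphi,\zeta)-\int G_+'(\varphi)\zeta=\cE(\varphi-\hat\varphi,\zeta)+k\int\zeta^2\ge k\int\zeta^2,$$
which proves the claim.

Let $\mathcal A$ be the closed set of orientation preserving isometries $\psi$ such that $u\circ\psi\le v$ a.e. Since $v=1$ outside $B$, the claim shows that the open condition
\begin{equation}\label{opencond}
u\circ\psi<Tv\quad\text{in }B
\end{equation}
implies $\psi\in\mathcal A$. This condition holds when $\psi(B)$ is near the point where $u\to-1$, so $\mathcal A\ne\emptyset$. Conversely, let $\psi\in\mathcal A$. The functions $u\circ\psi$ and $v$ differ near a point at infinity, so $u\circ\psi\le T(u\circ\psi)<Tv$, and \eqref{opencond} holds.

Thus $\mathcal A$ is open, and by connectedness it is the whole group. This gives $\sup u\le Tv(o)<1$, a contradiction.
\end{proof}

\begin{prop}\label{prop-nec}
If statement ii of Theorem \ref{thm-exist} holds, then for every $\sigma\in(0,2)$ there is $\e>0$ such that
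\begin{equation}\label{weakC}
E_\pm(\varphi)\ge\e\,|\{\varphi\ge\sigma\}|\quad\text{for all }\varphi\in\cD.
\end{equation}
\end{prop}

\begin{proof}
We treat $E_+$. After an isometry, the given solution $w$ converges to $-1$ on $\overline{S_-}$, hence uniformly as $t\to-\infty$. So the subsolution $w^\sharp$ has limits $\pm1$ at $\pm\infty$. Put $u_1=w^\sharp(\cdot-1)$ and $u_2=Tu_1$. Both have the same limits as $w^\sharp$, and Lemma \ref{lem-shift} gives
$$u_2(t)>Tw^\sharp(t-1)\ge u_1(t).$$

Take $0\le\eta\in C_c^\infty((1-\sigma,1))$ with $\int\eta=1$. The function $\eta(u_2)$ has compact support in $t$. So for small $\e>0$ we have $g(u_1)\le g(u_2)-\frac\e k\eta(u_2)$, and also $|f'-\e\eta'|<k$. Applying $J$, we see that $u_2$ is a subsolution for the nonlinearity $f-\e\eta$. For this nonlinearity, $G_+(s)$ is replaced by $G_+(s)+\e\int_{1-s}^1\eta$. Lemma \ref{lem-nec} now gives \eqref{weakC}.
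\end{proof}

The next lemma completes the proof of necessity.

\begin{lemma}\label{lem-improve}
Condition \eqref{C} holds if and only if \eqref{weakC} holds for every $\sigma\in(0,2)$, with $\e=\e(\sigma)>0$. In that case, for each $p\in(2,3)$ there is $c>0$ such that $E_\pm(\varphi)\ge c\int\varphi^p$ on $\cD$.
\end{lemma}

\begin{proof}
Clearly \eqref{C} implies \eqref{weakC}. Assume \eqref{weakC}. Testing $E_\pm\ge0$ with small multiples of elements of $\cD$ gives $f'(\pm1)=G_\pm''(0)\le\lambda_0$. Hence $G_\pm(s)\le\frac12\lambda_0s^2+Cs^3$. By Lemma \ref{lem-poincare}, for a sufficiently small $\sigma$,
$$E_\pm(\varphi)\ge\int(c\varphi^p-C\varphi^3)\ge\frac c2\int\varphi^p-8C\,|\{\varphi\ge\sigma\}|.$$
Adding a multiple of \eqref{weakC} gives the bound with exponent $p$. This implies \eqref{C}, because $\varphi^3\le2\varphi^p$.
\end{proof}

\section{The one-dimensional solution}

\subsection{A truncated problem}

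Let $\chi$ be smooth and nondecreasing, equal to $0$ in $(-\infty,0]$ and to $1$ in $[1,\infty)$. For $R\ge1$ put $\chi_\pm(t)=\chi(\pm t-R)$. Given $a\in[-1,1)$ with $f(a)\ge0$, define
$$g_{R,a}(t,s)=g(s)+\chi_+(t)(1-g(s))+\chi_-(t)(a-g(s)),\qquad s\in[a,1].$$
This function takes values in $[a,1]$ and is nondecreasing in both variables. It equals $1$ for $t\ge R+1$ and $a$ for $t\le-R-1$.

\begin{lemma}\label{lem-trunc}
The equation $w=Jg_{R,a}(t,w)$ has a unique one-dimensional solution $w_{R,a}$ with values in $[a,1]$. It is nondecreasing in $t$, its values depend continuously on $a$, and $w_{R,a}\ge w_{R,-1}$.
\end{lemma}

\begin{proof}
Iteration from the constants $a$ and $1$ produces a minimal solution $\underline w$ and a maximal solution $\overline w$. Both are nondecreasing by Lemma \ref{lem-shift}. Put $\underline u=g_{R,a}(t,\underline w)$ and $\overline u=g_{R,a}(t,\overline w)$. Let $b\ge0$ be the least number with $\underline u(\cdot+b)\ge\overline u$; clearly $b\le2R+2$.

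If $b>0$, Lemma \ref{lem-shift} gives $\underline w(\cdot+b)>\overline w$. Then $\underline w(\cdot+b')>\overline w$ in $[-R-1,R+1]$ for some $b'\in(0,b)$. Outside this interval $g_{R,a}$ does not depend on $s$. Hence, for every $t$,
$$\underline u(t+b')\ge g_{R,a}(t,\underline w(t+b'))\ge\overline u(t),$$
contrary to the choice of $b$. So $b=0$ and $\underline w=\overline w$.

Continuity in $a$ follows from uniqueness and Helly's selection theorem. Finally, $g_{R,-1}\le g_{R,a}$, so the iterates that increase to $w_{R,-1}$ stay below $w_{R,a}$.
\end{proof}

\subsection{Existence: the limit $R\to\infty$}

Assume \eqref{C}. We must show that the transition of $w_{R,-1}$ does not escape to infinity.

Let $dm=(\cosh t)^{n-1}dt$; in this subsection all norms refer to $m$. On one-dimensional functions, $P_\tau$ is a symmetric Markov semigroup in $L^2(m)$. Hence $L$ defines there a Dirichlet form $\cE_1$, with $\cE_1(\phi)=\int\phi\,L\phi\,dm$ for $\phi\in C_c^\infty(\RR)$. Its domain $X$ embeds compactly in $L^2_{\rm loc}(\RR)$. Set $p=\frac{4n}{2n-1}\in(2,3)$.

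\begin{lemma}\label{lem-coercive}
There are $c,C>0$ such that, for all $\phi\in X$ with $0\le\phi\le2$,
$$\frac12\cE_1(\phi)-\int G_\pm(\phi)\,dm\ge c\|\phi\|_p^p-C\|\phi\|_p^2.$$
\end{lemma}

\begin{proof}
Approximating $\phi$ by $P_\tau\phi$ and cutting off, we may assume $\phi\in C_c^\infty(\RR)$. We test Lemma \ref{lem-improve} with $\varphi=\phi(t)\beta(z)$. Here $\beta\in C_c^\infty(\Pi)$ takes values in $[0,1]$ and is so close to the indicator of a ball that
$$\int_\Pi\beta^2(1-\beta)\le\e A,\qquad A:=\int_\Pi\beta^2>0.$$

\emph{Step 1: the potential terms.} Since $G_\pm(s)/s^2$ is Lipschitz, we have $|G_\pm(\beta s)-\beta^2G_\pm(s)|\le C\beta^2(1-\beta)s^3$. Thus, with $C$ independent of $\e$,
\begin{equation}\label{pot}
\begin{split}
\int_{\HH^n} G_\pm(\varphi)&\ge A\int G_\pm(\phi)\,dm-C\e A\|\phi\|_p^p,\\
\int_{\HH^n}\varphi^p&\ge(1-\e)A\|\phi\|_p^p.
\end{split}
\end{equation}

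\emph{Step 2: the Dirichlet term.} We claim that
\begin{equation}\label{IMS}
\cE(\varphi)\le A\,\cE_1(\phi)+C_\beta\int\phi^2(\cosh t)^{-1/2}\,dm.
\end{equation}
For $\gamma=1$ this follows from the form of the metric. For $\gamma<1$, expanding the square gives
\begin{align*}
\cE(\varphi)&=\int_{\HH^n}\beta^2\phi\,L\phi+\frac12\iint\phi(x)\phi(y)(\beta(x)-\beta(y))^2K\,dx\,dy\\
&\le A\,\cE_1(\phi)+\int\phi^2q\,dm,
\end{align*}
where
$$q(t)=\frac12\int_\Pi\int_{\HH^n}\big(\beta(z)-\beta(z(y))\big)^2K\big(d((t,z),y)\big)\,dy\,dz.$$
The kernel is invariant under the isometries fixing the normal geodesic through $z$. So we may replace $(\beta(z)-\beta(z(y)))^2$ by the average of $(\beta(z)-\beta(\cdot))^2$ over the sphere in $\Pi$ of center $z$ and radius $r=d(z,z(y))$. For fixed $r$, the integral in $z$ of this average is at most $C_\beta\min\{1,r^2\}$. Indeed, spherical averaging is a symmetric Markov operator, and $\beta$ is Lipschitz with compact support. The distribution of $r$ under $K\,dy$ does not depend on $z$, and therefore
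$$q(t)\le C_\beta\int_{\HH^n}\tanh^2r\;K\big(d((t,o),y)\big)\,dy,\qquad r=d(o,z(y)).$$

Let $y$ lie at distance $d$ from $(t,o)$, in a direction making an angle $\alpha$ with $\partial_t$. Then $r\le d$, and in the hyperboloid model one reads off
$$\tanh r=\frac{\tanh d\,\sin\alpha}{\cosh t+\sinh t\,\tanh d\,\cos\alpha}\le\frac{2\tanh d}{\cosh t\,\sin\alpha}.$$
Hence $\tanh^2r\le2\tanh^2d\,(\cosh t\,\sin\alpha)^{-1/2}$. The function $(\sin\alpha)^{-1/2}$ is integrable on $\mathbb S^{n-1}$, and $\int\tanh^2d\;K\,dy<\infty$. This proves \eqref{IMS}.

\emph{Step 3.} We have $(\cosh t)^{-1/2}\in L^{2n}(m)$ and $\frac2p+\frac1{2n}=1$. So the last term in \eqref{IMS} is at most $C_\beta\|\phi\|_p^2$. Insert \eqref{pot} and \eqref{IMS} in $E_\pm(\varphi)\ge c\int\varphi^p$, and fix $\e$ small.
\end{proof}

Fix a smooth $w_0:\RR\to[-1,1]$ with $w_0=\pm1$ for $\pm t\ge1$.

\begin{prop}\label{prop-bound}
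The norm $\|w_{R,-1}-w_0\|_p$ is bounded independently of $R$.
\end{prop}

\begin{proof}
\emph{Step 1: $Lw_0\in L^q(m)$ for all $q>1$.} This is clear for $\gamma=1$. For $\gamma<1$ and $t(x)\ge2$, the bound $1-w_0\le C\omega$ and the mean value property give
$$0\le Lw_0(x)\le C\int_{d(x,y)\ge1}\omega(y)K\,dy=C'\omega(x).$$
Arguing in the same way for $t\le-2$, we get $|Lw_0|\le Ce^{-(n-1)|t|}$.

\emph{Step 2: $w_{R,-1}$ minimizes a renormalized energy.} Put
$$f_R(t,s)=k(g_{R,-1}(t,s)-s),\qquad N(t,\phi)=-\int_0^\phi f_R(t,w_0+s)\,ds.$$
For $\pm t\ge1$ and $|w_0+\phi|\le1$ we have
\begin{equation}\label{N}
N(t,\phi)=-(1-\chi_\pm)G_\pm(|\phi|)+\tfrac k2\chi_\pm\phi^2\ge-G_\pm(|\phi|),
\end{equation}
because $|G_\pm(s)|\le ks^2/2$. On the closed convex set $\{\phi\in X:|w_0+\phi|\le1\}$ consider
$$I(\phi)=\frac12\cE_1(\phi)+\int\phi\,Lw_0\,dm+\int N(t,\phi)\,dm.$$
Since $N=k\phi^2/2$ for $|t|\ge R+1$, this functional is coercive and weakly lower semicontinuous. Let $\phi$ be a minimizer and $w=w_0+\phi$. The function
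$$\hat\phi=Jg_{R,-1}(t,w)-w_0=J\big(\phi+(f_R(t,w)-Lw_0)/k\big)$$
is admissible, and $(L+k)\hat\phi=k\phi+f_R(t,w)-Lw_0$ in $L^2(m)$. Hence
$$0\le I'(\phi)(\hat\phi-\phi)=-\cE_1(\hat\phi-\phi)-k\|\hat\phi-\phi\|_2^2.$$
So $\hat\phi=\phi$, and $w=w_{R,-1}$ by Lemma \ref{lem-trunc}.

\emph{Step 3: the uniform bound.} Note that $|\phi|=\phi^\mp$ for $\pm t\ge1$, and that $\cE_1(\phi)\ge\cE_1(\phi^-)+\cE_1(\phi^+)$. Use \eqref{N}, and apply Lemma \ref{lem-coercive} to $\phi^-$ with $G_+$ and to $\phi^+$ with $G_-$. Together with Step 1, this gives
$$0=I(0)\ge I(\phi)\ge c\|\phi\|_p^p-C\|\phi\|_p^2-C\|\phi\|_p-C,$$
with constants independent of $R$. As $p>2$, the proof is complete.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-exist}]
By Helly's theorem, $w_{R_j,-1}$ converges pointwise to a nondecreasing function $U$ along some sequence $R_j\to\infty$. Dominated convergence gives $U=TU$. By Fatou's lemma $U-w_0\in L^p(m)$, so $U(\pm\infty)=\pm1$. By Lemma \ref{lem-shift},
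$$U(t+b)-U(t)\ge J\big[g(U(\cdot+b))-g(U)\big](t).$$
Dividing by $b$ and using Fatou's lemma again, we obtain $U'\ge J(g'(U)U')>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
If $\lambda<\lambda^*$, then $\frac12\cE(\varphi)-\lambda\int G_\pm(\varphi)\ge\frac12(1-\lambda/\lambda^*)\lambda_0\int\varphi^2$. This gives \eqref{C} for $\lambda f$. Conversely, $F''(\pm1)\ge0$ implies $G_\pm(s)\le Cs^3$ for some $C>0$. So \eqref{C} for $\lambda f$ yields $\frac12\cE(\varphi)\ge(\lambda+c/C)\int G_\pm(\varphi)$, that is, $\lambda^*\ge\lambda+c/C$.

The bound $G_\pm(s)\le ks^2/2$ gives $\lambda^*\ge\lambda_0/k$. Finally, approximating multiples of indicator functions shows that $\lambda^*=\infty$ exactly when $G_+\le0$ and $G_-\le0$.
\end{proof}

\subsection{Uniqueness}

The first half of Theorem \ref{thm-unique} follows at once from a one-sided comparison principle.

\begin{prop}\label{prop-comp}
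Assume that neither $1$ nor $-1$ is repelling. Let $w_1,w_2$ be solutions with $w_1\to1$ on $S_+$ and $w_2\to-1$ on $S_-$. Then $w_2\le w_1$.
\end{prop}

\begin{proof}
Let $h=(\cosh d(\cdot,o))^{-\rho}$.

\smallskip\noindent\emph{Claim 1: there is $\kappa<1$ such that $Jh\le\kappa h$ in $\HH^n$ and $J\sqrt\omega\le\kappa\sqrt\omega$ in $\{t\ge0\}$.}

A direct computation gives $-\Delta h\ge\rho^2h$. Hence $P_\tau h\le e^{-\rho^2\tau}h$ and $Jh\le\frac k{k+\lambda_0}h$. Next, $J1=1$ and $J\omega=\omega$, so
$$\frac{J\sqrt\omega(x)}{\sqrt{\omega(x)}}=1-\frac12\int\Big(1-\sqrt{\omega(y)/\omega(x)}\Big)^2J(x,y)\,dy.$$
If $x=(t,z)$ with $t\ge0$, then $\omega\le\omega(x)/4$ on the unit ball centered at $(t+C,z)$, for a fixed large $C$. Thus the integral has a positive lower bound.

\smallskip
By hypothesis there are $s_j<1$ with $s_j\to1$ and $f(s_j)\ge0$. So $g'(1)\le1$, and likewise $g'(-1)\le1$. Fix $\Theta\in(1,1/\kappa)$ and $\delta>0$ such that $g'\le\Theta$ in $[-1,-1+\delta]\cup[1-\delta,1]$.

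\smallskip\noindent\emph{Claim 2: if a solution $w$ tends to $1$ uniformly as $t\to+\infty$, then $1-w\le C\sqrt\omega$.}

Choose $t_1\ge0$ with $w\ge1-\delta$ in $\{t\ge t_1\}$, and put $C=2/\sqrt{\omega(t_1)}$. The function $\zeta=(s_j-w)^+$ vanishes for large $t$, so $M=\sup\zeta/\sqrt\omega$ is finite. Considering $t\ge t_1$ and $t\le t_1$ separately, we find
$$(g(s_j)-g(w))^+\le\max\{\Theta M,C\}\sqrt\omega.$$
As $s_j\le g(s_j)$, we have $\zeta\le J(g(s_j)-g(w))^+$. Use Claim 1 where $t\ge t_1$, and $\zeta\le2$ elsewhere. This gives $M\le\max\{\kappa\Theta M,C\}$, so $M\le C$. Now let $j\to\infty$.

\smallskip
For $s>0$ put $u_s=w_1\circ\Phi_s$ and $v_s=w_2\circ\Phi_{-s}$. Fix $s_0>0$. Since $\Phi_{s_0/2}\overline{S_+}\subset S_+$, Claim 2 applies to $u_{s_0/2}$. By \eqref{boost}, and the symmetric argument for $v_s$, for all $s\ge s_0$ we have
\begin{equation}\label{decay}
\begin{aligned}
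1-u_s&\le C(s_0)(\sinh\tfrac s2)^{-\rho}h&&\text{in }\{t\ge0\},\\
1+v_s&\le C(s_0)(\sinh\tfrac s2)^{-\rho}h&&\text{in }\{t\le0\}.
\end{aligned}
\end{equation}
Consequently the sets $Z_s=\{u_s\le1-\delta,\ v_s\ge-1+\delta\}$, $s\ge s_0$, lie in a fixed compact set. They are empty for large $s$.

\smallskip\noindent\emph{Claim 3: if $v_s\le u_s$ in $Z_s$, then $v_s\le u_s$ everywhere.}

Let $\zeta=(v_s-u_s)^+$. Where $\zeta>0$, the values of $u_s$ and $v_s$ both lie in $[1-\delta,1]$ or both lie in $[-1,-1+\delta]$. Hence $\zeta\le\Theta J\zeta$. By \eqref{decay}, $M=\sup\zeta/h$ is finite. Claim 1 gives $M\le\kappa\Theta M$, so $M=0$.

\smallskip
In particular $v_s\le u_s$ for large $s$. Let $s_*$ be the infimum of all $s>0$ with this property, and suppose $s_*>0$. Then $v_{s_*}\le u_{s_*}$, and the two functions differ far out on $\Pi$ by \eqref{decay}. So $v_{s_*}<u_{s_*}$ by Lemma \ref{lem-max}.i. On any compact set this persists for $s$ near $s_*$, and Claim 3 contradicts the definition of $s_*$. Hence $s_*=0$ and $w_2\le w_1$.
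\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-unique}]
Suppose that $-1$ is repelling, say $f>0$ in $(-1,\theta]$. Let $U=\lim w_{R_j,-1}$ as above. Choose $t_0$ with $U(t_0)<\theta$, and any $b\in(U(t_0),\theta)$. For large $j$,
$$w_{R_j,-1}(t_0)<b<\theta\le w_{R_j,\theta}(t_0).$$
By Lemma \ref{lem-trunc} there is $a_j\in(-1,\theta)$ with $w_{R_j,a_j}(t_0)=b$. A subsequence of $w_{R_j,a_j}$ converges to a nondecreasing solution $V\ge U$ with $V(t_0)=b$. By Lemma \ref{lem-max}.iii, $V(-\infty)$ is a zero of $f$ in $[-1,b]$, so it equals $-1$. As before, $V'>0$. We have found a layer for each $b$.
\end{proof}

\section{One-dimensional symmetry}

Let $f$ be as in Theorem \ref{thm-sym}, so that neither $1$ nor $-1$ is repelling. Given a solution $w$, put
$$\ell(z)=\liminf_{x\to\xi_+(z)}w(x),\qquad\Omega=\{z\in\Pi:\ell(z)>\theta_+\}.$$
The set $\Omega$ is open, and Lemma \ref{lem-max}.iii shows that $w\to1$ on $\xi_+(\Omega)$. If \eqref{C} holds, Proposition \ref{prop-comp} gives
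\begin{equation}\label{lower}
w\ge U(t_D)\quad\text{for every cap }D\subset\xi_+(\Omega).
\end{equation}
For either part of Theorem \ref{thm-sym} it suffices to prove \eqref{C} and $\Omega=\Pi$. The symmetric argument then gives $w\to-1$ on $S_-$, and Theorem \ref{thm-unique} applies.

\begin{proof}[Proof of Theorem \ref{thm-sym}.a]
For each $\delta>0$, the closed sets
$$A_j^\delta=\{z:w(t,z)\ge1-\delta\text{ for all }t\ge j\},\qquad j\in\mathbb N,$$
cover $\Pi$. By Baire's theorem one of them has an interior point. Taking $\delta<1-\theta_+$ shows that $\Omega\ne\emptyset$. In the same way, $w\to-1$ on a nonempty open subset of $S_-$. So \eqref{C} holds by Theorem \ref{thm-exist}.

Suppose that $Z=\Pi\setminus\Omega$ is nonempty. Fix $\theta\in(\theta_+,1)$ and $M$ with $U(M)>\theta$. There is $\delta>0$ such that
\begin{equation}\label{harnack}
w(x')\ge1-\delta,\quad d(x,x')\le3e^M\quad\Longrightarrow\quad w(x)>\theta.
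\end{equation}
Otherwise compactness would give a nonconstant solution attaining the value $1$, against Lemma \ref{lem-max}.i. Now apply Baire's theorem in the closed set $Z$. We obtain $z_0\in Z$, a neighborhood $O$ of $z_0$, and $j$ such that $Z\cap O\subset A_j^\delta$.

Let $x=(t,z)$, with $t$ large and $z$ close to $z_0$. Let $z'\in Z$ be a nearest point to $z$, and $r=d(z,z')$. Then $z'\in O$. There are two cases.
\begin{itemize}
\item If $\tanh\frac r2\ge e^{M-t}$, apply \eqref{lower} to the cap $D=\xi_+(B_r(z))$. By \eqref{cap}, $t_D(x)=t+\log\tanh\frac r2\ge M$. Hence $w(x)>\theta$.
\item Otherwise $r\le3e^{M-t}$. The point $x'=(t,z')$ then satisfies $d(x,x')\le r\cosh t\le3e^M$, and $w(x)>\theta$ by \eqref{harnack}.
\end{itemize}
Thus $\ell(z_0)\ge\theta>\theta_+$, contradicting $z_0\in Z$.
\end{proof}

\section{A Hamiltonian estimate}

For $\gamma=1$, multiplying the one-dimensional equation by the derivative of the solution shows that the Hamiltonian is dissipated in $\{t>0\}$. We need a version of this for supersolutions of the integral equation.

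\begin{prop}\label{prop-ham}
Assume $F\ge F(1)$ in $[-1,1]$. Then no nondecreasing Lipschitz supersolution $V(t)$ with $V(+\infty)=1$ can equal a constant $a<1$ in $(-\infty,0]$.
\end{prop}

\begin{proof}
Suppose that $V$ does, and put $u=g(V)$, so that $Ju\le V$. Taylor's formula and $|F''|<k$ give $F(g(a))\le F(a)-f(a)^2/(2k)$. Hence
\begin{equation}\label{ham}
\begin{split}
\int_\RR(Ju-u)u'\,dt&\le\int_a^1(s-g(s))g'(s)\,ds\\
&=-\frac1k\Big(F(a)-F(1)-\frac{f(a)^2}{2k}\Big)\le0.
\end{split}
\end{equation}

Let $H_s$ be the indicator of $(s,\infty)$. Then $u=g(a)+\int_0^\infty H_s\,u'(s)\,ds$. Symmetrizing in $s$ and $t$, the left side of \eqref{ham} equals
$$\frac12\int_0^\infty\!\!\int_0^\infty\big(JH_s(t)+JH_t(s)-1\big)u'(s)u'(t)\,ds\,dt.$$
For $s,t>0$, apply Lemma \ref{lem-shift} to $H_s$ at the point $-s$ with $b=s+t$, and then reflect across $\Pi$. We get
$$JH_s(t)>JH_{-t}(-s)=1-JH_t(s).$$
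So the double integral is positive, contradicting \eqref{ham}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}.b]
Here $G_\pm\le0$, so \eqref{C} holds. Monotonicity and continuity of $w$ give
$$\ell(z)=\lim_{t\to+\infty}w(t,z).$$
Since $\sup w>\theta_+$, the set $\Omega$ is nonempty.

Suppose $\Omega\ne\Pi$. Take an open ball $B\subset\Omega$ with a boundary point $z_0\notin\Omega$. Put $D=\xi_+(B)$ and $a=\ell(z_0)<1$. The geodesic $t\mapsto(t,z_0)$ ends on $\partial D$, so the points $x_j=(j,z_0)$ satisfy $t_D(x_j)\to0$. We can therefore choose isometries $\psi_j$ with
$$t_D\circ\psi_j=t,\qquad d(\psi_j(o),x_j)\to0.$$
A subsequence of $w\circ\psi_j$ converges to a solution $v$ with $v(o)=a$. For each $x$ we have $\psi_j(x)\to\xi_+(z_0)$, so $v\ge a$. Also $v\ge U(t)$ by \eqref{lower}.

The supersolution $v_\flat$ of Lemma \ref{lem-env} thus equals $a$ in $(-\infty,0]$ and tends to $1$ at $+\infty$. This contradicts Proposition \ref{prop-ham}.
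\end{proof}

\section{The threshold in De Giorgi's problem}

After an affine change of the unknown, which does not alter the values of $f'$, all the previous results apply on the interval $[\theta,1]$ in place of $[-1,1]$.

\begin{proof}[Proof of Theorem \ref{thm-DG}.i]
If $w-\theta$ changes sign, Theorem \ref{thm-sym}.b applies. Otherwise we may assume $w\ge\theta$. Since $w$ is nonconstant, Lemma \ref{lem-max} gives $w>\theta$ and $\inf w=\theta$. By monotonicity $\ell>\theta$ in $\Pi$, so $w\to1$ on $S_+$. Apply Lemma \ref{lem-nec} on $[\theta,1]$, with the endpoints exchanged. It gives
$$\frac12\cE(\varphi)+\int\big(F(\theta+\varphi)-F(\theta)\big)\ge0$$
for all test functions $0\le\varphi\le1-\theta$. Taking small multiples of $\varphi$ yields $f'(\theta)\le\lambda_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-DG}.ii]
Normalize $[\theta,1]$ to be $[0,1]$. Then $0<f(s)\le\lambda_0s$ in $(0,1)$, so $G_+\le0$ and $G_-(s)\le\lambda_0s^2/2$. By Lemma \ref{lem-poincare}, condition \eqref{C} holds on this interval. The endpoint $0$ is repelling. By Theorem \ref{thm-unique} there are one-dimensional layers $U,V$ from $0$ to $1$, and $t_0\in\RR$, $b>0$, such that $V(t_0-b)>U(t_0)$.

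\smallskip\noindent\emph{Step 1: construction.} Let $D=\Phi_bS_+$ and
$$\underline w=\max\{U(t),V(t_D)\},\qquad\overline w=\min\{1,U(t)+V(t_D)\}.$$
The first function is a subsolution. The second is a supersolution, because $g(\min\{1,\cdot\})$ is concave and vanishes at $0$, hence is subadditive. Let $w=\lim T^j\underline w$, so that $\underline w\le w\le\overline w$. Then $w>0$, $w\to1$ on $S_+$, and $w\to0$ on $S_-$.

By \eqref{boost}, $t_D(t_0,z)\to-\infty$ as $z\to\infty$. Hence $w(t_0,z)\to U(t_0)$, whereas $w(t_0,o)\ge V(t_0-b)$. So $w$ is not one-dimensional.

\smallskip\noindent\emph{Step 2: reflections.} Fix $x_0=(s,z)$, and put $D'=\Phi_s^zS_+$ and $H=\{t_{D'}>0\}$. The hyperplane $\partial H$ passes through $x_0$, where its inner normal is $\partial_t$. Let $x\mapsto x^*$ be the reflection across it, and write $u^*(x)=u(x^*)$. For bounded $u$, $M\ge1$ and $x\in H$,
\begin{equation}\label{refl}
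\begin{split}
M\,Ju(x)-Ju(x^*)={}&\int_H\big(J(x,y)-J(x^*,y)\big)(Mu-u^*)(y)\,dy\\
&+(M-1)\int_HJ(x^*,y)(u+u^*)(y)\,dy.
\end{split}
\end{equation}
Here $J(x,y)\ge J(x^*,y)$ for $y\in H$. We claim that $w^*\le w$ in $H$.

Suppose first that $s\le0$, so that $D\subset S_+\subset D'$. In the hyperboloid model, $\sinh t_D=\langle\cdot,e_D\rangle$, where $\langle\cdot,\cdot\rangle$ is the Lorentz product and $\langle e_D,e_D\rangle=1$. Nested caps satisfy $\langle e_D,e_{D'}\rangle\ge1$. Therefore, for $x\in H$,
$$\sinh t_D(x^*)=\sinh t_D(x)-2\langle e_D,e_{D'}\rangle\sinh t_{D'}(x)\le\sinh t_D(x).$$
The same holds with $S_+$ in place of $D$. Thus $\underline w^*\le\underline w$ in $H$. By \eqref{refl} with $M=1$, this property is preserved by $T$, so it holds for $w$.

Suppose now that $s>0$. Then $\overline{D'}\subset S_+$, so $w\to1$ at infinity in $H$. If $M=\sup_Hw^*/w$ exceeded $1$, it would be attained at some $x\in H$. By concavity, $u=g(w)$ satisfies $u^*\le Mu$ in $H$. At $x$, the left side of \eqref{refl} would vanish while the right side is positive. This proves the claim.

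\smallskip\noindent\emph{Step 3: strict monotonicity.} The reflection exchanges the two ends of the geodesic $t\mapsto(t,z)$, where $w$ has different limits. So $u=g(w)$ satisfies $u\ge u^*$ and $u\not\equiv u^*$ in $H$. Take $M=1$ and $x=(s+\e,z)$ in \eqref{refl}, divide by $2\e$, and let $\e\downarrow0$. Fatou's lemma gives
$$\partial_tw(x_0)\ge\int_0^\infty\!\!\int_H\partial_t\big[p_\tau(d(\cdot,y))\big](x_0)\,(u-u^*)(y)\,dy\,d\mu(\tau).$$
The right side is positive, because $p_\tau'<0$ and $\partial_td(\cdot,y)(x_0)<0$ for $y\in H$.
\end{proof}

\section{Multilayer solutions}

\begin{proof}[Proof of Theorem \ref{thm-multi}]
Following the idea of \cite{PP}, set
$$\underline w=\sup_{D\subset\Omega_+}U(t_D),\qquad\overline w=\inf_{D\subset\Omega_-}U(-t_D),$$
where $D$ runs over caps. Each $U(\pm t_D)$ is a solution. So $\underline w$ is a Lipschitz subsolution and $\overline w$ is a Lipschitz supersolution. Disjoint caps satisfy $t_D\le-t_{D'}$, whence $\underline w\le\overline w$. Lemma \ref{lem-max}.ii gives a solution $w$ between them. It converges to $\pm1$ on $\Omega_\pm$, since $t_D\to+\infty$ on $D$.

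For the last assertion use the half-space model, with $\xi=0$ and $D=\{x_1>0\}$, so that $\sinh t_D=x_1/x_n$. Fix a small $\e>0$. For $x$ near $0$, the Euclidean balls $D_\pm\subset\RR^{n-1}$ of radius $\e$ and centers $(\pm\e,x_2,\dots,x_{n-1})$ are contained in $\Omega_\pm$. Moreover,
$$\sinh t_{D_\pm}(x)=\pm\frac{x_1}{x_n}-\frac{x_1^2+x_n^2}{2\e x_n}=\pm\sinh t_D(x)+O(|x|)\cosh t_D(x).$$
Hence $\pm t_{D_\pm}(x)-t_D(x)\to0$ as $x\to0$. Since $U(t_{D_+})\le w\le U(-t_{D_-})$ and $U$ is Lipschitz, we conclude that $w-U(t_D)\to0$ at $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} V. Banica, M. d. M. Gonz\'alez, M. S\'aez, \emph{Some constructions for the fractional Laplacian on noncompact manifolds}, Rev. Mat. Iberoam. 31 (2015).

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{BM} I. Birindelli, R. Mazzeo, \emph{Symmetry for solutions of two-phase semilinear elliptic equations on hyperbolic space}, Indiana Univ. Math. J. 58 (2009); arXiv:0806.2952.

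\bibitem{CS} X. Cabr\'e, Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{CSM} X. Cabr\'e, J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{dPKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. 174 (2011).

\bibitem{GGQ} M. d. M. Gonz\'alez, I. Gonz\'alvez, F. Quir\'os, \emph{Traveling-wave behavior for Fisher-KPP equations in the hyperbolic space}, arXiv:2605.04661.

\bibitem{GSS} M. d. M. Gonz\'alez, M. S\'aez, Y. Sire, \emph{Layer solutions for the fractional Laplacian on hyperbolic space: existence, uniqueness and qualitative properties}, arXiv:1212.6830.

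\bibitem{LLW} J. Li, G. Lu, J. Wang, \emph{Symmetry of solutions to higher and fractional order semilinear equations on hyperbolic spaces}, arXiv:2210.02278.

\bibitem{LMN} M. Lucia, C. B. Muratov, M. Novaga, \emph{Linear vs. nonlinear selection for the propagation speed of the solutions of scalar reaction-diffusion equations invading an unstable equilibrium}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{MaS} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\HH^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008).

\bibitem{MPT} H. Matano, F. Punzo, A. Tesei, \emph{Front propagation for nonlinear diffusion equations on the hyperbolic space}, J. Eur. Math. Soc. 17 (2015).

\bibitem{MS} R. Mazzeo, M. S\'aez, \emph{Multiple-layer solutions to the Allen--Cahn equation on hyperbolic space}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem{OJ} L. E. Osorio-Acevedo, \'A. Jaramillo, \emph{Rigidity and existence of Busemann profiles for the Allen--Cahn equation on Cartan--Hadamard manifolds}, arXiv:2608.27257.

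\bibitem{PP} A. Pisante, M. Ponsiglione, \emph{Phase transitions and minimal hypersurfaces in hyperbolic space}, Comm. Partial Differential Equations 36 (2011); arXiv:1002.2154.

\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\end{thebibliography}

\end{document}
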